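# Simple Realizability of Abstract Topological Graphs in Nearly Single-Exponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** An *abstract topological graph* is a graph together with a list of pairs of its edges. The problem SATR asks for a simple drawing in which exactly the listed pairs cross. With $m$ edges, trying all crossing orders takes time $2^{O(m^2\log m)}$. Even a matching has $2^{\Omega(m^{4/3})}$ realizable lists, which limits every method that enumerates crossing patterns.

We solve SATR in time $2^{O(m\log^{16}m)}$ and polynomial space. More generally, we find a cheapest simple drawing when every pair of edges has its own crossing cost. This covers simple weak realizability, the recognition of pseudo-segment graphs and thrackles, and the maximum crossing number. The algorithm rests on a structure theorem: every simple drawing can be swept so that, at each moment, edge labels of polylogarithmic length tell which crossings have already been passed.

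If the components of the crossing graph have at most $\lambda$ vertices, we solve SATR in time $2^{\sqrt{\lambda m}\,\mathrm{polylog}\,\lambda}$. Conversely, such instances encode 3-SAT formulas with $\Omega(\sqrt{\lambda m})$ clauses, for every $\lambda$ above a constant.

## 1 Introduction

A *drawing* of a graph represents vertices by distinct points and edges by simple arcs. Two edges meet only at common endpoints or at finitely many proper crossings, and no three edges share a crossing. The drawing is *simple* if any two edges have at most one point in common.

An *abstract topological graph* (*AT-graph*) is a pair $A=(G,\mathcal X)$, where $G=(V,E)$ is a graph with $m$ edges and $\mathcal X\subseteq\binom E2$. A *simple realization* of $A$ is a simple drawing of $G$ whose set of crossing pairs is $\mathcal X$. *Simple AT-graph Realizability* (SATR) asks whether one exists. In *weak* realizability, the pairs in $\mathcal X$ are permitted rather than required to cross. The graph $(E,\mathcal X)$ is the *crossing graph*, and $\lambda(A)$ is the order of its largest component.

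AT-graphs were introduced by Kratochvíl, Lubiw and Nešetřil [10]. Realizability is NP-complete both for arbitrary drawings [9, 16] and for simple ones [11]. When $G$ is a matching, SATR is the recognition problem for intersection graphs of *pseudo-segments*, that is, arcs that pairwise are disjoint or cross once. When $\mathcal X$ consists of all independent pairs, SATR asks whether $G$ can be drawn as a *thrackle*. Kynčl [12] gave a polynomial algorithm for complete graphs. Da Lozzo, Didimo, Montecchiani, Münch, Patrignani and Rutter [3] gave a linear-time algorithm for $\lambda(A)\le3$ and proved NP-completeness for $\lambda(A)=6$. Their reduction turns a 3-SAT formula with $N$ clauses into an instance of size $O(N^2)$.

Much less is known about algorithms for general instances. One can try all orders of the crossings along the edges and test planarity, as Fulek and Pach [7] do for thrackles. This takes time $2^{O(m^2\log m)}$. Kynčl [13] showed that a graph has only $2^{O(m^{3/2}\log m)}$ simply realizable sets $\mathcal X$, which suggests enumerating those instead. However, Fox, Pach and Suk [6] constructed $2^{\Omega(m^{4/3})}$ such sets for a matching. We know of no earlier algorithm that goes below this barrier.

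**Our contributions.**

- Our main result is an algorithm for SATR on arbitrary AT-graphs that takes time $2^{O(m\log^{16}m)}$ and polynomial space (Theorem 9). It minimizes any sum of costs of crossing pairs over all simple drawings. In particular it handles the simple weak setting raised in [3]. Its structural ingredients are Lemma 2 and Theorem 8.
- For $\lambda(A)\le\lambda$ we obtain time $2^{O(\sqrt{\lambda m}\log\lambda+\lambda\log^{16}\lambda)}$ (Theorem 12). For fixed $\lambda$ this is $2^{O(\sqrt m)}$, which matches the quadratic blow-up of the reduction in [3].
- We encode 3-SAT with $N$ clauses in SATR with $\lambda m=O(N^2)$, throughout the range from constant to linear $\lambda$ (Theorem 4). An algorithm with exponent $(\lambda m)^{1/2-\varepsilon}$ would therefore solve 3-SAT in time $2^{O(N^{1-2\varepsilon})}$. For weak realizability without simplicity, $O(N^{2/3})$ edges suffice (Theorem 5). So extending our main result to non-simple drawings would solve 3-SAT in time $2^{N^{2/3}\mathrm{polylog}\,N}$.

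Such reductions are traditionally stated as lower bounds under the Exponential Time Hypothesis. That hypothesis has recently been reported to fail (see [14]), so we state the reductions themselves. All our theorems are unconditional. Sections 4 and 5 do not depend on Section 3.

## 2 Basic Definitions and Tools

Input graphs have $m\ge2$ edges and no loops, parallel edges or isolated vertices. In SATR we may assume that $\mathcal X$ contains only independent pairs. Drawings are polygonal, and we move freely between the plane and the sphere. We often use the following consequence of the Jordan curve theorem: two pseudo-segments in a disc, with four distinct ends on its boundary, cross if and only if their ends alternate.

### 2.1 Sweeping a simple drawing

An *event* of a drawing is a vertex, a crossing, or a point where an edge reverses its horizontal direction. We assume general position, so that events have distinct $x$-coordinates. A vertical line is *regular* if it contains no event. The *ply* is the maximum number of points in which one regular line meets one edge.

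**Lemma 1.** *Let $\Gamma$ be a simple drawing that is connected as a point set. There is a tree $Q$ in the plane that visits every face of $\Gamma$, avoids its vertices and crossings, and crosses $\Gamma$ in $O(m^2)$ points, such that every path in $Q$ crosses every edge $O(\log m)$ times.*

*Proof.* Run a breadth-first search in the graph on $E$ in which two edges are adjacent if they have a common point. This gives each edge a *level*. The *guard* of an edge is the oriented boundary of a thin neighbourhood of it, and has the same level. Choose distinct, sufficiently small widths. Then the guard of $e$ crosses only edges that meet $e$, each at most twice. Two guards meet exactly when their edges do, and then in at most four points.

Order the guards by level, breaking ties by independent uniform priorities in $[0,1]$. From a point on a guard, walk forward until an earlier guard is met, switch to that guard, and repeat. Every guard except the first meets an earlier one. On the first guard, stop at a fixed point. Walks that meet continue together. Choose a starting point on a guard in every face of $\Gamma$. The union of the resulting walks is a tree $Q$, which crosses $\Gamma$ at most $2m^2$ times.

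Fix a point on a guard, and let $\rho$ be the number of guards of that level used by the walk from this point. Reveal each priority in this level when its guard is first met. The walk switches to a guard of the same level exactly when the revealed priority is a new minimum. Hence $\rho$ is dominated by the number of record minima among $m$ independent uniform values. Thus
$$\mathbb E[2^\rho]\le\prod_{i=1}^m(1+1/i)=m+1.$$
A walk enters a level at its starting point or at an intersection of guards, and there are $O(m^2)$ such points. By Markov's inequality and a union bound, for some priorities every walk uses $O(\log m)$ guards of each level. An edge meets guards of only three levels, and every path in $Q$ lies in the union of two walks. ∎

The next proof sweeps the largest subtree first, as in the work of Har-Peled, Nayyeri, Salavatipour and Sidiropoulos on homotopy height [8]. Lemma 1 lets us bound the intersections with each edge separately.

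**Lemma 2.** *Every simple drawing can be replaced by a simple drawing with the same crossing pairs, $m^{O(1)}$ events, and ply $O(\log^2m)$.*

*Proof.* Components can be placed side by side, so assume that the drawing is connected. Take $Q$ from Lemma 1. By a homeomorphism of the sphere, map a thin neighbourhood of $Q$ to the upper half-plane. The drawing meets this half-plane in disjoint arcs, one for each crossing with $Q$. We call them *links* and draw them as semicircles. The links that separate two boundary points correspond to crossings along a path in $Q$. Hence a vertical line meets $O(\log m)$ links of each edge.

Regard crossings as nodes. The part of the drawing in the lower half-plane is a forest, because a cycle would separate two faces and so meet $Q$. Add auxiliary uncrossed edges, subdividing where necessary, to make it a plane tree with $O(m^2)$ nodes whose leaves are exactly its points on the $x$-axis. Root this tree by an auxiliary ray to infinity. The leaves of each rooted subtree are consecutive on the axis.

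For a node $z$, take a disc in the lower half-plane that meets the tree in the subtree of $z$ and an initial part of its parent edge, and that meets the axis in an interval. The *pocket* of $z$ is this disc together with the vertical half-strip above the interval. Define the pocket of a run of consecutive siblings in the same way. The boundary of a pocket consists of two vertical rays and an arc that crosses only tree edges at one node. It therefore meets each edge of $G$ only $O(\log m)$ times.

Start with a horizontal line above the drawing and push it into the unswept region as follows.

- To sweep the pocket of a leaf, push a thin finger straight down.
- For an inner node $z$, first sweep the pocket of a child with the most leaves. Then repeatedly take a child adjacent to the run already swept. Sweep its pocket, and merge it with the pocket of the run by pushing the curve down the gap between them. Finally push the curve across $z$.

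A gap contains only disjoint pieces of links running across it, so merging only removes intersections. While a child other than the first is swept, the curve contains one additional pocket boundary. Such a child has at most half the leaves of its parent. So the curve always contains $O(\log m)$ complete or partial pocket boundaries, and meets each edge $O(\log^2m)$ times.

The pocket of the root contains the whole drawing. There are $O(m^2)$ operations, each making $O(m\log m)$ elementary changes to the sequence of intersections. Redraw the successive curves as vertical lines and perturb to general position. ∎

### 2.2 SPQR-trees and separators

The SPQR-tree [4] decomposes a biconnected planar multigraph into *skeletons*: cycles (S-nodes), bundles of parallel edges between two poles (P-nodes), and triconnected planar graphs (R-nodes). Adjacent skeletons share the two ends of a virtual edge. Planar embeddings of the graph correspond to independent choices of an embedding for each skeleton. An R-node has two embeddings, its *flips*.

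We also use separators with costs [5, 1]. In a planar graph with nonnegative vertex weights and vertex costs $c(v)$, one can find in polynomial time a vertex set of cost $O\big((\sum_vc(v)^2)^{1/2}\big)$ whose removal leaves components of at most $2/3$ of the total weight. Apply this recursively with weights $c(v)^2$. The bounds along a branch decrease geometrically. This gives a tree decomposition in which every bag has cost $O\big((\sum_vc(v)^2)^{1/2}\big)$.

## 3 Reductions from 3-SAT

### 3.1 Simple realizability

**Clause gadget.** We use the complement of a 6-cycle. This gadget goes back to Kratochvíl and Matoušek [9, 11] and also appears in [3]. Two indices are *consecutive* if they differ by $1$ modulo $6$.

**Lemma 3.** *Let $p_1,\dots,p_6$ lie on the boundary of a disc.*

*(a) If their cyclic order is $213456$ or $214356$, the disc contains arcs $c_i$ starting at $p_i$ such that $c_i,c_j$ are disjoint for consecutive $i,j$ and cross once otherwise.*

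*(b) If their cyclic order is $123456$, this is impossible, even if the arcs are replaced by trees $S_i$ that meet the boundary only at $p_i$.*

*Proof.* (a) Run all arcs radially inward, and finish them in the order $1,2,3,4,5,6$ in the first case and $1,6,4,3,2,5$ in the second. At its turn, the unfinished arcs that an arc must cross lie consecutively on one side of it. It crosses them along a concentric circle and stops.

(b) In each of $S_1,S_3,S_5$, keep the minimal subtree joining its root to its two crossings with the others. Their union $P$ is a cycle with three paths to the boundary. For even $i$, the path from $p_{i-1}$ to $p_{i+1}$ in $S_{i-1}\cup S_{i+1}$ cuts off a region $R_i$ containing $p_i$, and hence $S_i$.

If the three paths attach to the cycle at distinct points, every $R_i$ is a face of $P$. If two attach at the same point, the region between them is a face. So, say, $R_2$ is a face. The region $R_4$ is bounded by a path in $P$ and does not contain $p_2$, so it is disjoint from $R_2$. But $S_2$ meets $S_4$. ∎

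**Wires.** The standard linear reductions to not-all-equal 3-SAT give a connected formula with $O(N)$ clauses, three distinct variables per clause, and $O(1)$ occurrences per variable. Replace each not-all-equal constraint by two complementary ordinary clauses. Every satisfying assignment then makes one or two literals of each clause true.

Put variable $i$ at $(i,0)$. For each occurrence in clause $j$, draw an almost vertical segment from $(i,0)$ to height $j$. The top of the middle segment of a clause is its *clause point*. Extend the two outer segments horizontally to that point. These paths are the *wires*.

At a variable, order the wires from left to right as follows: those turning left by increasing height, those not turning, and those turning right by decreasing height. Any two wires now have at most one common point. Replace each wire by two close parallel arcs, extended slightly below the axis. Two wires of one variable then cross in four points.

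**Variable gadget.** Surround the picture by a cyclic chain of arcs in which only consecutive arcs cross. They are alternately *spacers* and *ports*, with one port below each variable. For a variable $v$, put two short segments $A_v,B_v$ on the axis, on opposite sides of its point. One crosses precisely the left arcs of the wires of $v$, and the other precisely the right arcs. Join each to the port by a separate *stub*, an arc crossing only that segment and the port.

Consider the $t$-th wire of a clause, counted from the left. Let $a$ and $b$ be its arcs crossing $A_v$ and $B_v$. Set $(c_{2t-1},c_{2t})=(b,a)$ for a positive literal and $(a,b)$ for a negative one. Prescribe the crossings of Lemma 3 for $c_1,\dots,c_6$. Prescribe all other crossings as in the picture. The resulting crossing graph does not depend on which of $A_v,B_v$ is on the left.

**Theorem 4.** *A 3-SAT formula with $N$ clauses can be transformed in polynomial time into an equivalent instance of SATR whose graph is a matching with $O(N)$ edges. For every integer $1\le r\le N$, it can also be transformed into an equivalent instance with $\lambda(A)=O(r)$ and $O(N^2/r)$ edges.*

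*Proof.* Use the matching formed by the arcs above. Given a satisfying assignment, put $A_v$ on the left exactly when $v$ is true. Then $c_{2t-1}$ is the left arc of its wire exactly when its literal is false. Lemma 3(a), with indices shifted by an even number if necessary, completes the drawing at each clause point.

Conversely, take a simple realization and contract each port to a point. The spacers now contain a Jordan curve through these points. The wire arcs and the segments $A_v,B_v$ form a connected set that avoids this curve. They lie in one of its two discs, together with the parts of the stubs leading to them.

Orient the boundary by the order of the variables, separate the two stub ends at each port, and make $v$ true if the stub of $A_v$ comes first. Each arc $c_i$ of a clause forms a tree with its segment and stub. For a false clause these six trees would contradict Lemma 3(b).

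For the second claim, subdivide the arcs where the picture meets the lines $x\in r\mathbb Z+\frac12$ and $y\in r\mathbb Z+\frac12$. Assign each crossing to the corresponding pieces. This does not depend on the truth assignment. There are $O(N^2/r)$ pieces, and each square contains $O(r)$ of them. A satisfying assignment still gives a realization, and any simple realization of the subdivided instance gives one of the original instance. ∎

### 3.2 Weak realizability without simplicity

**Theorem 5.** *A 3-SAT formula with $N$ clauses can be transformed in polynomial time into an AT-graph with $O(N^{2/3})$ edges that has a weak realization, not necessarily simple, if and only if the formula is satisfiable.*

*Proof.* By standard linear reductions, assume that each variable occurs $O(1)$ times and that each clause has three positions, all positive or all negative. Repeated literals are allowed. A *conflict* is a pair of positions holding opposite literals. The formula is satisfiable exactly when one can select a position in every clause without selecting both positions of a conflict. Each clause is in at most $d=O(1)$ conflicts, and we discard clauses in none. Choose $k=O(N^{1/3})$ so that there are at most $k^3$ clauses.

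*Groups and layers.* Split the positive clauses into groups $s=1,\dots,k$ of size at most $k^2$. Assign the negative clauses one at a time to groups $t=1,\dots,k$. Call $(s,t)$ *full* if more than $d^2k$ conflicts already join these groups. Each $s$ is in fewer than $k/d$ full pairs, so the next clause can be placed without adding to a full pair.

In the end each pair has $O(k)$ conflicts, and each group has $O(k^2)$ clauses. Index the clauses of each group by distinct pairs $(p,q)\in\{1,\dots,L\}^2$, where $L=O(k)$. Number the conflicts of each pair $(s,t)$. A *layer* consists of the conflicts with a given number and a given value of $t-s$. There are $O(k^2)$ layers, and each uses every group at most once.

*Selectors.* Take an $O(k)\times O(k)$ grid whose edges may not cross one another. Give positive group $s$ a rectangular *channel* with $x$-range $[5s,5s+3]$ in an upper band of the grid. Give the negative groups such channels in a lower band, at least $5k+3$ rows below.

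Each channel has $L$ designated, pairwise non-touching rows of three cells, called *stations*. Add $L$ *selector* edges between an interior vertex of the channel above all stations and one below them. Selectors may cross neither the channel boundary nor the vertical edges of stations. Clause $(p,q)$ uses selector $p$ and station $q$.

*Barriers.* Consider a conflict between position $j$ of a positive clause and position $j'$ of a negative clause. Its *barrier* consists of their two selectors and three grid paths.

1. The first path descends from the top of the grid along the left side of the upper channel. It ends along the tops of cells $1,\dots,j$ of the clause's station.
2. The second starts along the bottoms of cells $j,\dots,3$ of that station and descends on the right side. It follows a staircase with unit steps to the left side of the lower channel, descends, and ends along the tops of cells $1,\dots,j'$ of the other station.
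3. The third starts along the bottoms of cells $j',\dots,3$ and descends to the bottom of the grid.

Within a layer, use staircases that are translates of one another, so that different barriers are disjoint. For each layer add a *test edge* from an interior grid vertex left of all barriers to one right of them. It may cross neither the grid boundary nor the barriers of its layer. All crossings not forbidden so far are permitted. There are $O(k^2)$ edges. To avoid parallel edges, subdivide each added edge once and forbid all crossings on one half.

*Equivalence.* In a weak realization the grid has its unique embedding on the sphere. The selector of each clause traverses some cell of its station from top to bottom. Select that position. If both positions of a conflict were selected, its barrier would separate the ends of a test edge, which is impossible.

Conversely, given a valid selection, draw the selectors monotonically through the selected cells. A selector meets both adjacent paths of a barrier only if it uses the conflicting cell. Each barrier is therefore a forest that does not connect the top of the grid to the bottom. So every test edge can be drawn. ∎

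## 4 A Nearly Single-Exponential Algorithm for All AT-Graphs

By Lemma 2, the sequence of edges on a sweep line has a description of nearly linear length. The difficulty is to remember which pairs have already crossed, since this set can carry $\Omega(m^{4/3})$ bits [6]. We show that a much shorter description separates the pairs that cross on the left from those that cross on the right. It may say anything about pairs that never cross.

To find it, we cover the crossings by *bundles*, with each edge in few bundles. For two bundles on opposite sides of the line, a single linear order on the edges will tell which of the two contains a given crossing.

### 4.1 Bundles

Fix a simple drawing of ply at most $K=O(\log^2m)$ and a regular line $\Lambda$. Set aside the edges that miss $\Lambda$. Direct the other edges and shorten them slightly at both ends, keeping all crossings. They become pseudo-segments whose ends, called *tips*, have distinct $x$-coordinates.

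**Slabs.** We use a segment-tree hierarchy, as is done for $x$-monotone pseudo-segments in [2, 6]. Enclose the drawing in a rectangle, the root, and split it along $\Lambda$. Recursively split each resulting rectangle that has at least two tips by a regular line that halves its tips. The rectangles other than the root are the *slabs*. A slab is *relevant* to an edge if its parent contains a tip of that edge. Each edge has $O(\log m)$ relevant slabs.

An edge meets a slab $R$ in *chords*, which have both ends on $\partial R$, and in at most two *hairs*. A hair runs from a *base* on $\partial R$ to a tip.

Consider a hair $h$ with base $b$. Each chord crossing $h$ separates $b$ from the tip, and cuts off an open interval of $\partial R\setminus\{b\}$. These intervals pairwise intersect. Otherwise two such chords would be disjoint and would cut off disjoint regions, both containing the tip. So the intervals have a common point, which we choose off all edges and call the *target* of $h$. If no chord crosses $h$, choose the target arbitrarily. The ends of every chord crossing $h$ alternate with its base and target.

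**Canonical arcs.** List the $O(Km)$ points where edges meet $\partial R$, in order along $\partial R$, and build a balanced binary tree on this list. Each node spans a closed arc of $\partial R$, possibly a single point. We call these arcs *canonical*.

For an edge $e$ to which $R$ is relevant, mark the at most $2K$ points of $e\cap\partial R$ and the targets of its hairs. Let $\mathcal I(e,R)$ consist of the maximal canonical arcs without a mark. These $O(K\log m)$ arcs are disjoint and cover the points of all other edges on $\partial R$.

**Definition of a bundle.** A *bundle* is a tuple $\beta=(R,I,J,W,\tau)$. Here $R$ is a slab, $I$ and $J$ are disjoint canonical arcs, $W$ is one of the two components of $\partial R\setminus(I\cup J)$, and $\tau\in\{\text{first},\text{last}\}$. Its members are edges to which $R$ is relevant, and they form three disjoint sets.

- $C$ contains each edge $f$ that has a chord directed from $I$ to $J$. The *piece* $c(f)$ is the chord of this kind nearest to $W$.
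- $T$ contains each edge $e$ with $I,J\in\mathcal I(e,R)$ that has a chord separating $I$ from $J$.
- $H$ contains each edge $e\notin T$ with $I,J\in\mathcal I(e,R)$ whose tip $\tau$ is the end of a hair in $R$ based in $W$. The *piece* $h(e)$ is this hair.

By the alternation criterion, every edge of $T$ crosses every edge of $C$ inside $R$. By the same criterion,

$$\text{no chord in $R$ of an edge of $H$ meets a piece $c(f)$ with $f\in C$.}\tag{1}$$

**Lemma 6.** *Every edge belongs to $O(\log^7m)$ bundles. For every crossing pair there is a bundle in which, after naming the two edges suitably, either $e\in T$ and $f\in C$, or $e\in H$, $f\in C$ and $h(e)$ crosses $c(f)$.*

*Proof.* In each relevant slab, an edge is in $H\cup T$ for $O(K^2\log^2m)$ bundles and in $C$ for $O(K\log^2m)$ bundles. This gives the bound.

Let $x$ be a crossing. Take the largest slab $R$ containing $x$ in which one of the two edges, say $f$, has no tip. Its parent contains tips of both edges, so $R$ is relevant to both. The point $x$ lies on a chord $c$ of $f$, directed from some $I\in\mathcal I(e,R)$ to some $J\in\mathcal I(e,R)$.

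If $x$ lies on a chord of $e$, that chord separates $I$ from $J$, so $e\in T$.

Otherwise $x$ lies on a hair $h$ of $e$. Its base and target separate the ends of $c$, so $I\ne J$. No chord of $e$ separates $I$ from $J$, since it would cross $f$ a second time. Choose $W$ and $\tau$ so that $h=h(e)$. If $c\ne c(f)$, then $c(f)$ separates $W$ from $c$, and $h$ crosses $f$ twice. Hence $c=c(f)$. ∎

### 4.2 Comparing two bundles

Let $\beta$ and $\beta'$ be bundles whose slabs $R$ and $R'$ lie left and right of $\Lambda$, respectively. Primes refer to $\beta'$. Define a digraph $D(\beta,\beta')$ on $(H\cup C)\cap(H'\cup C')$ as follows. Take any $e\in H$ and $f\in C$ such that one of them is in $H'$ and the other in $C'$. Add the arc $e\to f$ if their pieces in $\beta$ cross. Add the arc $f\to e$ if their pieces in $\beta'$ cross.

**Lemma 7.** *The digraph $D(\beta,\beta')$ is acyclic.*

*Proof.* Suppose not, and take a shortest directed cycle
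$$e_1\to f_1\to e_2\to\dots\to e_k\to f_k\to e_1,$$
with $e_i\in H$, $f_i\in C$, and indices modulo $k$. Two edges cross at most once, so $k\ge2$. Membership in $H'$ and $C'$ also alternates along the cycle. There is no further arc between the vertices of a shortest cycle. Hence

$$\text{the pieces of $e_i$ and $f_j$ cross in $\beta$ iff $i=j$, and in $\beta'$ iff $i=j+1$.}\tag{2}$$

We will show that these two matchings must be equal, which is a contradiction.

*Step 1: the chords cross pairwise.* Suppose that $c(f_i)$ and $c(f_j)$ are disjoint for some $i\ne j$. One of them, say $c(f_j)$, separates $W$ from the other. Then $h(e_i)$ crosses $c(f_j)$, contrary to (2). So the chords $c(f_j)$ cross pairwise. The same argument applies to the chords in $\beta'$.

If the $f_j$ belonged to $C'$, then $f_1$ and $f_2$ would cross in both slabs. Therefore $e_i\in C'$ and $f_i\in H'$ for all $i$. The two slabs now play symmetric roles, and

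$$\text{two $f$'s meet only on their pieces in $R$, and two $e$'s only on their pieces in $R'$.}\tag{3}$$

*Step 2: both matchings are non-crossing.* The *exit* of $f_j$ is the end of $c(f_j)$ through which $f_j$ continues towards its piece in $R'$. All the chords are directed from $I$ to $J$, and all these pieces end at the tip $\tau'$. So all exits lie on the same one of $I$ and $J$. In particular, the exits of the $f_j$ and the bases of the $h(e_i)$ form two separate blocks on $\partial R$.

Let $z_i=h(e_i)\cap c(f_i)$. Let $\kappa_i$ be the arc that follows $h(e_i)$ from its base to $z_i$, and then $c(f_i)$ to the exit. By (2) and (3), the only possible common point of $\kappa_i$ and $\kappa_j$ is $c(f_i)\cap c(f_j)$.

Suppose that the exit of $f_i$ is nearer to $W$ than that of $f_j$. Then it lies on the same side of $c(f_j)$ as $W$. So does $z_i$, because $h(e_i)$ misses $c(f_j)$. The chords cross only once, so the part of $c(f_i)$ between these two points misses $c(f_j)$.

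Thus the arcs $\kappa_i$ are disjoint. The matching of $e_i$ with $f_i$ is therefore the unique non-crossing perfect matching between the two blocks on $\partial R$. Symmetrically, the matching of $e_{i+1}$ with $f_i$ is the unique non-crossing one on $\partial R'$.

*Step 3: passing to an annulus.* Shorten the $2k$ chords slightly. Let $U$ be the union of those in $R$, and $U'$ the union of those in $R'$. Both sets are connected by Step 1. Take thin neighbourhoods and fill their holes. This gives disjoint closed discs $\Delta\subset R$ and $\Delta'\subset R'$, which bound an annulus on the sphere.

The *tether* of $f_j$ is its subarc from the exit end of its shortened chord to the point where its hair meets $U'$. Its interior avoids $U$, by (3) and because $f_j$ is a simple arc. It avoids $U'$ by (1) for $\beta'$ and by (2). Define the tether of $e_i$ symmetrically.

A tether may re-enter the slabs. However, for sufficiently thin neighbourhoods it meets the annulus in a single arc from $\partial\Delta$ to $\partial\Delta'$. The initial parts of the tethers, from $\partial\Delta$ to $\partial R$, are disjoint. So their cyclic order on $\partial\Delta$ is that of the bases and exits on $\partial R$. The same holds for $\Delta'$.

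By (3), the $e$-tethers are pairwise disjoint, and so are the $f$-tethers. Inside the annulus, the tether of $f_i$ also misses those of $e_i$ and $e_{i+1}$, since these pairs already cross in the discs.

*Step 4: the two boundary orders agree.* Lift to the universal cover $\mathbb R\times[0,1]$ of the annulus. On each boundary line, the ends of the tethers form alternating blocks
$$\dots,E_0,F_0,E_1,F_1,\dots$$
from left to right. For a tether $a$, let $w(a)$ be the index of the block where a lift of $a$ ends, if that lift starts in a block of index $0$.

Suppose that an $e$-tether and an $f$-tether are disjoint. The lift of $f$ starting in $F_0$ lies between the lifts of $e$ starting in $E_0$ and $E_1$. These end in $E_{w(e)}$ and $E_{w(e)+1}$, so $w(f)=w(e)$. Going around the directed cycle, we find that $w$ is constant.

Hence the lifts starting in one block all end in one block. They end in the same order, because they are disjoint. So the tethers have the same order on both boundaries, and the two non-crossing matchings of Step 2 coincide. This gives $e_i=e_{i+1}$, contradicting $k\ge2$. ∎

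**Theorem 8.** *There is a polynomial-time decoder with the following property. For every simple drawing with $m$ edges and ply $O(\log^2m)$, and every regular line $\Lambda$, the edges have labels of $O(\log^{15}m)$ bits such that, given the labels of two crossing edges, the decoder returns the side of $\Lambda$ on which they cross.*

*Proof.* An edge that misses $\Lambda$ stores its side, which settles all its crossings. Every other edge stores the name and side of each bundle containing it, and its role there. For every left bundle $\beta$ and right bundle $\beta'$, fix a topological order of $D(\beta,\beta')$, using Lemma 7. Each vertex of this digraph stores its rank in the order. By Lemma 6, a label consists of $O(\log^{14}m)$ items of $O(\log m)$ bits.

Consider two crossing edges. If some bundle has one in $T$ and the other in $C$, return its side. Otherwise, call a bundle a *candidate* if it has one of the edges in $H$ and the other in $C$. A left candidate $\beta$ *beats* a right candidate $\beta'$ if the edge in $H$ precedes the edge in $C$ in the order of $D(\beta,\beta')$. Return "left" exactly when some left candidate beats all right candidates.

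By Lemma 6, the two pieces cross in some candidate. If that candidate is on the left, it beats every right candidate. If it is on the right, no left candidate beats it. So the answer is correct. ∎

### 4.3 The algorithm

Give each pair of independent edges a *cost* in $\mathbb Z\cup\{\infty\}$. The cost of a simple drawing is the sum of the costs of its crossing pairs. Let $K=O(\log^2m)$ be the bound of Lemma 2.

**States and moves.** A *state* is a triple $(w,\mu,S)$. The word $w$ has at most $Km$ letters from $E$ and lists the intersections with a vertical line. The set $S\subseteq V$ contains the vertices to its left. The partial matching $\mu$ pairs two positions of $w$ if they are the two ends of one subarc of an edge to the left of the line. There are $2^{O(m\log^3m)}$ states.

A *move* does one of the following.

1. It changes nothing.
2. It inserts two adjacent letters $ee$, matched to each other.
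3. It deletes two adjacent letters $ee$ that are not matched to each other, joining their subarcs.
4. For a vertex $v\notin S$, it replaces a possibly empty factor $a$ of $w$ by a word $b$, where $ab$ lists the edges at $v$ once each. It adds $v$ to $S$.
5. It replaces a factor $ef$ by $fe$, where $e$ and $f$ are independent. This move *uses* the pair $\{e,f\}$ and has its cost.

The first four kinds of move cost nothing. In each case $\mu$ is updated by following the subarcs.

A sequence of moves from the empty word with $S=\emptyset$ to the empty word with $S=V$ is *valid* if it uses no pair twice. Draw such a sequence from left to right. The curves labelled $e$ do not cross one another, and have exactly two ends, at the endpoints of $e$. They have no closed component, by the restriction in move 3. So they form a single simple arc, and we obtain a simple drawing of the same cost. Conversely, by Lemma 2, some cheapest simple drawing gives a valid sequence of $2^d$ moves, for a fixed $d=O(\log m)$.

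**Theorem 9.** *For a graph with $m$ edges and arbitrary crossing costs, a simple drawing of minimum cost can be found deterministically in polynomial space and in time $2^{O(m\log^{16}m)}$ times a polynomial in the input length.*

*Proof.* Consider all assignments of labels, of the length in Theorem 8, to the edges. Each defines the set $F$ of pairs on which the decoder returns "left", with an arbitrary answer for malformed labels. Let $\mathcal F$ be the family of these sets. It can be enumerated in time $2^{O(m\log^{15}m)}$ and polynomial space.

We use a midpoint recursion in the manner of Savitch [15]. Let $\sigma,\sigma'$ be states and $Z$ a set of pairs. Let $B_0(\sigma,\sigma',Z)$ be the least cost of a move from $\sigma$ to $\sigma'$ that uses no pair outside $Z$, or $\infty$ if there is none. For $i\ge1$, define
$$B_i(\sigma,\sigma',Z)=\min_{\sigma'',\;F\in\mathcal F}\Big(B_{i-1}(\sigma,\sigma'',Z\cap F)+B_{i-1}(\sigma'',\sigma',Z\setminus F)\Big).$$
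Evaluate $B_d$ on the initial state, the final state, and the set of all independent pairs.

The two recursive calls receive disjoint subsets of $Z$. By induction, every finite value is the cost of a sequence that uses only pairs of $Z$, none of them twice. So the result is at least the optimum.

For the other inequality, take the sequence of a cheapest drawing from Lemma 2. Consider $2^i$ consecutive moves of it, and a set $Z$ containing the pairs they use. Their middle state corresponds to a regular line. By Theorem 8, some $F\in\mathcal F$ contains every pair used before this line and no pair used after it. By induction, $B_i$ is at most the cost of these moves.

The recursion has depth $O(\log m)$ and branching $2^{O(m\log^{15}m)}$. Each call stores polynomially much data, including a best sequence found so far. ∎

**Corollary 10.** *The following can be solved in time $2^{O(m\log^{16}m)}$ and polynomial space: SATR, simple weak realizability, thrackle recognition and the maximum crossing number for graphs with $m$ edges, and the recognition of pseudo-segment graphs with $m$ vertices.*

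*Proof.* Give the pairs of $\mathcal X$ cost $-1$ and all other pairs cost $\infty$. A simple weak realization exists exactly when the optimum is finite. A simple realization exists exactly when it is $-|\mathcal X|$. Thrackles and pseudo-segment graphs are special cases. For the maximum number of crossings in a simple drawing, give every independent pair cost $-1$. ∎

Fulek and Pach [7] showed that thrackle tests on $\varepsilon^{-O(1)}$ graphs with $O(1/\varepsilon)$ edges either refute Conway's thrackle conjecture or prove that $n$-vertex thrackles have at most $(1+\varepsilon)n$ edges. Corollary 10 lowers the running time of their procedure from $2^{O(\varepsilon^{-2}\log(1/\varepsilon))}$ to $2^{O(\varepsilon^{-1}\log^{16}(1/\varepsilon))}$.

## 5 A Subexponential Algorithm for AT-Graphs with Small λ(A)

We apply Theorem 9 to each component of the crossing graph and combine the answers with planar separators.

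We use the auxiliary graph of [3], here called $G^*$. For each component $X$ of the crossing graph with $|X|\ge2$, add a vertex $v_X$ to $G$. Replace each edge $uw\in X$ by the edges $uv_X$ and $v_Xw$, keeping parallel edges. The edges at $v_X$ correspond to the $2|X|$ tips of $X$. The blocks of $G^*$ partition these tips into *classes*.

An *interface* of $X$ assigns a cyclic order to each class. It defines a *local instance* with at most $5|X|$ edges. Take the edges of $X$ as a matching on their tips, with their prescribed crossings. For each class, add a *hub* joined to all its tips. If the class has at least three tips, also add a *rim* cycle through them in the given order. The added edges are uncrossed. The interface is *feasible* if this instance is simply realizable.

**Lemma 11.** *$A$ is simply realizable if and only if the blocks of $G^*$ have planar embeddings whose rotations at each $v_X$ form a feasible interface.*

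*Proof.* Take a simple realization and cut every crossed edge near both ends. The middle parts of the edges of $X$ form a connected plane graph $D_X$, with crossings as nodes. Contract a spanning tree of each $D_X$ and delete the loops. This gives a planar embedding of $G^*$.

The tips of a class lead to one component of $G^*-v_X$, so they lie in one face of $D_X$. Their order around that face is their rotation at $v_X$, up to reversal. Now keep $D_X$, and instead contract each such component to a hub. Draw each rim alongside consecutive spokes. This realizes the local instance.

Conversely, draw every block and every local instance on its own sphere. A wheel is triconnected, so the rotation at each hub is the prescribed order or its reverse. For every block containing $v_X$, remove small discs around $v_X$ and around the corresponding hub. Glue the two boundary circles so that corresponding edges join, reflecting one side if necessary. Join blocks at the other cut vertices as usual. The gluing follows the block–cut forest, so each connected component ends up on a sphere. Deleting the rims gives a simple realization of $A$. ∎

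**Theorem 12.** *For $\lambda\ge2$, SATR on AT-graphs with $m$ edges and $\lambda(A)\le\lambda$ can be solved in time $2^{O(\sqrt{\lambda m}\log\lambda+\lambda\log^{16}\lambda)}$.*

*Proof.* Reject if $G^*$ is not planar. Each $X$ has at most $(2|X|)!$ interfaces. By Corollary 10, we find all feasible ones in total time $m\,2^{O(\lambda\log^{16}\lambda)}$.

Compute the SPQR-trees of the blocks; blocks with at most two edges impose no condition. Introduce a variable for each $X$, ranging over its feasible interfaces, and a variable for the flip of each R-node. By Section 2.2, chosen interfaces come from planar embeddings of the blocks exactly when flips can be chosen so that the following hold.

1. In each skeleton containing $v_X$, the edges at $v_X$ represented by one skeleton edge are consecutive in the interface. The interface thus induces a rotation in the skeleton.
2. In each R-node, every induced rotation agrees with the flip.
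3. If both poles of a P-node have induced rotations, these are reverses of each other.

Give $v_X$ cost $|X|$ and every other vertex cost $1$. The squared costs sum to at most $\lambda m+2m$. So every skeleton has a tree decomposition whose bags have cost $O(\sqrt{\lambda m})$. For an R-node, add its flip variable to all its bags.

The two vertices shared by adjacent skeletons lie in a common bag of each. We can therefore join the decompositions along the SPQR-trees, and then at the cut vertices. The variables of every constraint lie in one bag. The variables of a bag have at most
$$2\prod_{v_X\text{ in the bag}}(2|X|)!=2^{O(\sqrt{\lambda m}\log\lambda)}$$
assignments. Standard dynamic programming decides whether the constraints are satisfiable, and Lemma 11 completes the proof. ∎

## 6 Conclusions and Open Problems

Simple realizability can be decided in time $2^{m\,\mathrm{polylog}\,m}$, although there are far more realizable crossing patterns than that. In terms of the largest component of the crossing graph, our algorithm and our reduction from 3-SAT meet at the exponent $\sqrt{\lambda m}$, up to polylogarithmic factors.

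We did not optimize the power of the logarithm. Is time $2^{O(m\log m)}$, or even $2^{O(m)}$, possible? The proof of Lemma 7 uses the fact that two disjoint discs on the sphere bound an annulus, and we do not know whether Theorem 9 extends to other surfaces. Finally, Theorem 5 relies on crossings that are permitted but not required. It leaves open whether string graphs with $n$ vertices can be recognized in time $2^{n\,\mathrm{polylog}\,n}$.
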